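\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\title{The semifinite spectral localizer without spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\ec}{{\rm ec}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\re}{{\rm Re}}

\begin{document}

\maketitle

\begin{abstract}
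A short proof is given that the index pairings of a semifinite spectral triple are half-signatures of the spectral localizer. Odd and even pairings are treated by one argument, which works at the given truncation radius and uses neither spectral flow nor $K$-theory nor smooth cut-off functions. It consists of two elementary inequalities and the additivity of the Fredholm index. Lipschitz regularity is not required.
\hfill MSC2020: 19K56, 46L80
\end{abstract}

\section{Overview}
\label{sec-Overview}

Loring and Schulz-Baldes \cite{LS1,LS2} found that an index pairing can be read off the signature of a finite matrix, and Schulz-Baldes and Stoiber \cite{SS} carried this over to semifinite spectral triples. The purpose of this note is to give a simpler proof of the main theorem of \cite{SS}. In the odd case, the data are an invertible self-adjoint Dirac operator $D$ and an invertible operator $a$ for which $[D,a]$ is bounded. From them one builds
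$$
\Dd\;=\;\begin{pmatrix} D & 0\\ 0 & -D\end{pmatrix}\;,
\qquad
H\;=\;\begin{pmatrix} 0 & a\\ a^* & 0\end{pmatrix}\;,
\qquad
L_{\kappa,\rho}\;=\;P_\rho(\kappa\Dd+H)P_\rho\;,
$$
where $P_\rho=\chi(|\Dd|<\rho)$ and $\chi$ denotes the indicator function. Under explicit conditions on $\kappa$ and $\rho$, the theorem asserts that $L_{\kappa,\rho}$ is invertible on $\Ran(P_\rho)$ and that $\frac12\Sig(L_{\kappa,\rho})$ is the index of the Toeplitz operator of $a$. The even localizer has the same shape, and in both cases $\Dd$ and $H$ anticommute up to a bounded operator.

\vspace{.2cm}

The original proofs \cite{LS1,LS2} are $K$-theoretic. Those in \cite{LS3,LSS,SS,DSW} use spectral flow and have three parts. First, a smooth tapering function and a Fourier estimate for its commutators show that the localizer is gapped and that its signature does not depend on $\kappa$ and $\rho$. Second, $\rho$ is increased until the interior can be decoupled from the exterior. Third, a chain of homotopies, which depends on the parity, leads to the index. Among the later treatments, van den Dungen \cite{Dun} replaces the third part by a Kasparov product, and Schulz-Baldes \cite{SB} gives another spectral flow argument; both quote the first part. Kaad \cite{Kaa} and Li and Mesland \cite{LM} work with Hilbert modules in the even and odd case respectively, the latter recovering a semifinite localizer. Closest to this note is the elementary proof by Berkolaiko, Shapiro and White \cite{BSW} for lattice Hamiltonians in dimensions one and two, under different conditions on the parameters. They identify the invariant with the index of the pair formed by the flattened Hamiltonian and the flattened position operator, and then pass to the signature by spectral flow and decoupling.

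\vspace{.2cm}

Here the pairing is likewise written as the index of a pair of projections, namely of $\chi(\Dd>0)$ and $\chi(H>0)$. The new point is that, once $H$ is flattened, the projection
$$
\chi(L_{\kappa,\rho}>0)\,+\,\chi(\Dd\geq\rho)
$$
is transversal to $\chi(H>0)$: the range of either one meets the kernel of the other only in $0$. This follows from a single quadratic form estimate (Proposition~\ref{prop-transversal}). The displayed projection agrees with $\chi(\Dd>0)$ outside of $\Ran(P_\rho)$, so the signature formula results from counting dimensions inside $\Ran(P_\rho)$. The parameters $\kappa$ and $\rho$ are never varied and nothing has to be decoupled. The only deformation is the straight line that flattens $H$. The gap along this line is obtained from sharp spectral projections (Proposition~\ref{prop-gap}), so the tapering function disappears as well.

\vspace{.2cm}

Section~\ref{sec-Index} lists the facts on the semifinite index that are used, and Section~\ref{sec-SpecLoc} states the theorem. The proof occupies Sections~\ref{sec-Constancy} and \ref{sec-Proof}. For non-unital triples $P_\rho$ may have infinite trace, in which case the signature first has to be given a meaning. This supplement is dealt with in Section~\ref{sec-Infinite}.

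\section{Semifinite index and signature}
\label{sec-Index}

Throughout, $\Nn$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, and $\Kk$ is the norm-closed ideal generated by the projections of finite trace. The norm of the image of $T$ in $\Nn/\Kk$ is written $\|T\|_\ess$, and $\{S,T\}=ST+TS$. Closed subspaces are identified with their projections.

Given projections $P,Q\in\Nn$, an operator $T\in P\Nn Q$ is regarded as a map from $\Ran(Q)$ to $\Ran(P)$. It is Fredholm if there is $S\in Q\Nn P$ such that $TS-P$ and $ST-Q$ lie in $\Kk$. In this case both terms of
$$
\Ind(T)\;=\;\tau\big(\Ker(T)\cap Q\big)\,-\,\tau\big(\Ker(T^*)\cap P\big)
$$
are finite. If $T\in P\Nn Q$ and $T'\in Q\Nn R$ are Fredholm, then so is $TT'\in P\Nn R$, and
\begin{equation}
\label{eq-product}
\Ind(TT')\;=\;\Ind(T)\,+\,\Ind(T')\;.
\end{equation}
Moreover, the index is constant on norm-continuous paths of Fredholm operators in $P\Nn Q$, a fact needed only in Section~\ref{sec-Infinite}. All this can be found in \cite[Section~3]{CPRS}.

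If $\|P-Q\|_\ess<1$, then $PQ\in P\Nn Q$ is Fredholm, because $PQP=P-P(P-Q)^2P$ and likewise with $P$ and $Q$ exchanged. Its index is the essential codimension, or index of the pair \cite{ASS,BCP}:
$$
\ec(P,Q)\;=\;\tau\big((\one-P)\cap Q\big)\,-\,\tau\big(P\cap(\one-Q)\big)\;.
$$
Let $R$ be a projection of finite trace orthogonal to $P$. As an element of $P\Nn(P+R)$, the operator $P$ has index $\tau(R)$. Hence \eqref{eq-product}, applied to $PQ=P\cdot(P+R)Q$, gives
\begin{equation}
\label{eq-count}
\ec(P,Q)\;=\;\tau(R)\,+\,\ec(P+R,Q)\;.
\end{equation}

Finally, let $\tau(P)<\infty$ and let $T=T^*$ be invertible in $P\Nn P$. The signature of $T$ is
$$
\Sig(T)\;=\;\tau\big(\chi(T>0)\big)-\tau\big(\chi(T<0)\big)\;=\;2\,\tau\big(\chi(T>0)\big)-\tau(P)\;.
$$
It does not change along a norm-continuous path of such operators. Indeed, $\chi(T>0)$ then varies norm-continuously, and nearby projections are unitarily equivalent.

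\section{Spectral localizer}
\label{sec-SpecLoc}

Let $(\Aa,\Nn,D)$ be a semifinite spectral triple \cite{CGRS}. Thus $D$ is self-adjoint and affiliated to $\Nn$, and each element $a$ of the $*$-algebra $\Aa\subset\Nn$ preserves $\Dom(D)$, has a bounded commutator $[D,a]$ and satisfies $a(1+D^2)^{-1/2}\in\Kk$. As in \cite{SS}, $D$ is taken to be invertible. Put $\Aa^\sim=\Aa+\CM\one$. The index pairings are defined thanks to the standard fact \cite{KNR,CGRS} that
\begin{equation}
\label{eq-compact}
[\sgn(D),a]\;\in\;\Kk\;,\qquad a\in\Aa^\sim\;.
\end{equation}

In the {\it odd case} one is given an invertible $a\in\Aa^\sim$. With $u=a|a|^{-1}$ and $P=\chi(D>0)$, the pairing is the index of an operator in $P\Nn P$:
$$
\langle[u],[D]\rangle\;=\;\Ind(PuP)\;.
$$

In the {\it even case} there is a self-adjoint unitary $\gamma\in\Nn$ commuting with $\Aa$ and anticommuting with $D$, and one is given an invertible $h=h^*\in\Aa^\sim$. In the grading $\gamma=\one\oplus(-\one)$,
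$$
h\;=\;h_+\oplus h_-\;,\qquad
p\;=\;\chi(h<0)\;=\;p_+\oplus p_-\;,\qquad
\sgn(D)\;=\;\begin{pmatrix}0&F^*\\F&0\end{pmatrix}\;,
$$
with $F$ unitary. The pairing is the index of an operator in $p_-\Nn p_+$:
$$
\langle[p],[D]\rangle\;=\;\Ind(p_-Fp_+)\;.
$$

\begin{definition}
In the even case set $\Dd=D$ and $H=h\gamma$. In the odd case pass to $M_2(\Nn)$ with the trace ${\rm Tr}\otimes\tau$, still denoted by $\Nn$ and $\tau$, and set
$$
\Dd\;=\;\begin{pmatrix}D&0\\0&-D\end{pmatrix}\;,\qquad
H\;=\;h\;=\;\begin{pmatrix}0&a\\a^*&0\end{pmatrix}\;.
$$
For $\kappa,\rho>0$ and $P_\rho=\chi(|\Dd|<\rho)$, the reduced spectral localizer is
$$
L_{\kappa,\rho}\;=\;P_\rho(\kappa\Dd+H)P_\rho\;.
$$
\end{definition}

Let $g=\|h^{-1}\|^{-1}$ and $c=\|[D,h]\|$, where $D$ acts diagonally in the odd case, so that then $c=\|[D,a]\|$. The anticommutator $\{\Dd,H\}$ is equal to $[D,h]$ times a unitary, and similarly for $\sgn(\Dd)$. In both cases, therefore, $H$ is self-adjoint, preserves $\Dom(\Dd)$ and satisfies
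\begin{equation}
\label{eq-standing}
g\,\leq\,|H|\,\leq\,\|h\|\;,\qquad \|\{\Dd,H\}\|\,=\,c\;,\qquad \{\sgn(\Dd),H\}\,\in\,\Kk\;.
\end{equation}
The signature of $L_{\kappa,\rho}$ is defined as above when $\tau(P_\rho)<\infty$, which always holds if $\one\in\Aa$. Otherwise it is to be understood as in \eqref{eq-relsig} below.

\begin{theorem}[\cite{SS}]
\label{th-main}
Suppose that
\begin{equation}
\label{eq-admissible}
12\,\kappa\,\|[D,h]\|\,\|h\|\;\leq\;g^3\;,\qquad \rho\;>\;\frac{2g}{\kappa}\;.
\end{equation}
Then $(L_{\kappa,\rho})^2\geq\frac34\,g^2P_\rho$. In the odd and even case respectively,
$$
\langle[a|a|^{-1}],[D]\rangle\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;,
\qquad
\langle[\chi(h<0)],[D]\rangle\;=\;-\,\tfrac12\,\Sig(L_{\kappa,\rho})\;.
$$
\end{theorem}

In \cite{SS} the gap bound is $\frac14g^2$, and there are two further hypotheses: Lipschitz regularity in the even case and $[D,a]\in\Aa$ in the odd case. Neither is used here (for ordinary spectral triples they are also absent from \cite{Dun}). The proof only draws on the following consequences of \eqref{eq-admissible}, in which $\delta=\frac1{12}$:
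\begin{equation}
\label{eq-delta}
\kappa\rho\;\geq\;2g\;,\qquad
\kappa c\;\leq\;\delta g^2\;,\qquad
\frac{2c\,\|h\|}{\rho\,g^2}\;\leq\;\delta\;.
\end{equation}
It works equally well for $\delta=\frac13$. Hence $12$ can be replaced by $3$ if one settles for the gap bound $\frac19g^2$.

\vspace{.2cm}

A word on the sign in the even case is in order. The pairing $\Ind(p_-Fp_+)$ is the spectral flow from $h_+$ to $F^*h_-F$, which is the quantity computed in \cite{SS}. The defining formula in the arXiv version of \cite{SS} displays the adjoint $p_+F^*p_-$ instead, and for that operator the minus sign has to be dropped. This is confirmed by the Pauli matrices $D=\sigma_1$ and $h=\gamma=\sigma_3$, for which $L_{\kappa,\rho}=\one+\kappa\sigma_1$ has signature $2$, while $p_+=0$ and $p_-=1$.

\section{Gap and constancy of the signature}
\label{sec-Constancy}

The first lemma is a well-known resolvent estimate, written for anticommutators.

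\begin{lemma}
\label{lem-resolvent}
Let $T$ be bounded and self-adjoint with $|T|\geq g$. Suppose that $T$ preserves $\Dom(\Dd)$ and $\|\{\Dd,T\}\|\leq c$. Then $T^{-1}$ and $\sgn(T)$ preserve $\Dom(\Dd)$, and
$$
\|\{\Dd,T^{-1}\}\|\;\leq\;\frac{c}{g^2}\;,\qquad \|\{\Dd,\sgn(T)\}\|\;\leq\;\frac cg\;.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $s\in\RM$. The operator $Y=\one-(T^2+s^2)/(\|T\|^2+s^2)$ has norm less than $1$ and a bounded commutator with $\Dd$. Since $\|[\Dd,Y^n]\|\leq n\|Y\|^{n-1}\|[\Dd,Y]\|$, its Neumann series converges in the graph norm. Thus $(T^2+s^2)^{-1}$ and $R_s=(T+is)^{-1}$ preserve $\Dom(\Dd)$, and on this domain
$$
\Dd R_s+R_{-s}\Dd\;=\;R_{-s}\{\Dd,T\}R_s\;.
$$
For $T_s=\frac12(R_s+R_{-s})=T(T^2+s^2)^{-1}$ it follows that $\|\{\Dd,T_s\}\|\leq c\,(g^2+s^2)^{-1}$. Now use $T^{-1}=T_0$ and $\sgn(T)=\frac1\pi\int_\RM T_s\,ds$, together with the closedness of $\Dd$.
\hfill$\Box$

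\vspace{.2cm}

Let us flatten $H$ along a straight line. For $t\in[0,1]$ put
$$
J\;=\;\sgn(H)\;,\qquad H_t\;=\;(1-t)H+t\,gJ\;,\qquad L_t\;=\;P_\rho(\kappa\Dd+H_t)P_\rho\;,
$$
so that $L_0=L_{\kappa,\rho}$. The bounds $g\leq|H_t|\leq\|h\|$ and $\|\{\Dd,H_t\}\|\leq c$ hold for all $t$, by functional calculus and Lemma~\ref{lem-resolvent}. As in \cite{LS1,LS2}, the gap is found by expanding a square. In place of the tapering function, the estimate of Davis and Kahan \cite{DK} for the Sylvester equation is applied to a corner of $H_t^{-1}$.

\begin{proposition}
\label{prop-gap}
For all $t\in[0,1]$ one has $L_t^2\geq\big((1-\delta)^2-\delta\big)g^2P_\rho$.
\end{proposition}

\noindent{\bf Proof.}
The operator $X=(\one-P_\rho)H_t^{-1}P_{\rho/2}$ satisfies
$$
\Dd X\;=\;(\one-P_\rho)\{\Dd,H_t^{-1}\}P_{\rho/2}\,-\,X\Dd P_{\rho/2}\;.
$$
As $|\Dd|\geq\rho$ on the range of $X$, Lemma~\ref{lem-resolvent} gives $\rho\|X\|\leq c\,g^{-2}+\frac\rho2\|X\|$. Hence $\|X^*H_t\|\leq\delta$ by \eqref{eq-delta}. For $x\in\Ran(P_\rho)$,
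$$
x-X^*H_tx\;=\;(\one-P_{\rho/2})x\,+\,P_{\rho/2}H_t^{-1}P_\rho H_tx\;.
$$
The two summands are orthogonal, and $\|(\one-P_{\rho/2})x\|\leq\frac2\rho\|\Dd x\|\leq\frac\kappa g\|\Dd x\|$. Therefore
$$
(1-\delta)^2g^2\|x\|^2\;\leq\;\kappa^2\|\Dd x\|^2+\|P_\rho H_tx\|^2\;=\;\|L_tx\|^2-\kappa\,\langle x,\{\Dd,H_t\}x\rangle\;\leq\;\|L_tx\|^2+\delta g^2\|x\|^2\;,
$$
which is the claim.
\hfill$\Box$

\vspace{.2cm}

For $\delta=\frac1{12}$ the constant is $\frac{109}{144}>\frac34$. This proves the gap bound in Theorem~\ref{th-main} and, if $\tau(P_\rho)<\infty$, the equality
\begin{equation}
\label{eq-constancy}
\Sig(L_{\kappa,\rho})\;=\;\Sig(L_1)\;.
\end{equation}

\section{Proof of the odd and even index formulas}
\label{sec-Proof}

The projections to be compared are
$$
E\;=\;\chi(H>0)\;,\qquad Q\;=\;\chi(\Dd>0)\;,\qquad Q_t\;=\;\chi(L_t>0)+\chi(\Dd\geq\rho)\;.
$$
Since $J$ is an odd continuous function of $H$, it anticommutes with $\sgn(\Dd)$ modulo $\Kk$, by \eqref{eq-standing}. Hence
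\begin{equation}
\label{eq-half}
(Q-E)^2\;=\;\tfrac12\,\one-\tfrac14\{\sgn(\Dd),J\}\;\in\;\tfrac12\,\one+\Kk\;,
\end{equation}
and $\ec(Q,E)$ is defined. The next lemma is the only place where the two parities require separate computations; compare \cite[Section~2]{BSW} for the case of $\Nn={\cal B}({\cal H})$.

\begin{lemma}
\label{lem-pairing}
$\ec(Q,E)$ equals $\langle[u],[D]\rangle$ in the odd case and $-\langle[p],[D]\rangle$ in the even case.
\end{lemma}

\noindent{\bf Proof.}
In the odd case $Q=P\oplus(\one-P)$ and $J=\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$, so that
\begin{align*}
(\one-Q)\cap E&\;=\;\{(u\xi,\xi)\,:\,\xi\in\Ran(P),\;Pu\xi=0\}\;,\\
Q\cap(\one-E)&\;=\;\{(\xi,-u^*\xi)\,:\,\xi\in\Ran(P),\;Pu^*\xi=0\}\;.
\end{align*}
In the even case $E=(\one-p_+)\oplus p_-$ and $Q$ projects onto the graph of $F$, so that
\begin{align*}
(\one-Q)\cap E&\;=\;\{(-F^*\xi,\xi)\,:\,\xi\in\Ran(p_-),\;p_+F^*\xi=0\}\;,\\
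Q\cap(\one-E)&\;=\;\{(\xi,F\xi)\,:\,\xi\in\Ran(p_+),\;p_-F\xi=0\}\;.
\end{align*}
Up to a factor $\sqrt2$, the four parametrizations by $\xi$ are partial isometries in $\Nn$, and thus they preserve the trace. The parameter spaces are the kernel and cokernel of $PuP$ in the odd case, and the cokernel and kernel of $p_-Fp_+$ in the even case.
\hfill$\Box$

\vspace{.2cm}

The main step is the following. Its idea is that $\Dd$ has almost vanishing expectation in a vector fixed by $J$. Cutting off a very negative part of such a vector therefore raises the expectation of $\kappa\Dd$, and this gain outweighs the loss in the expectation of $gJ$.

\begin{proposition}
\label{prop-transversal}
One has $(\one-Q_1)\cap E=0$ and $Q_1\cap(\one-E)=0$.
\end{proposition}

\noindent{\bf Proof.}
Let $Jw=w$ and $Q_1w=0$. Then $w=x+y$ with $x=P_\rho w$ and $y=\chi(\Dd\leq-\rho)w$, and $\langle x,L_1x\rangle\leq0$. It has to be shown that $w=0$.

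As $w$ need not lie in $\Dom(\Dd)$, let us use $w_\epsilon=(\one+i\epsilon\Dd)^{-1}w$ with $\epsilon>0$, and define $x_\epsilon,y_\epsilon$ in the same way. From $w=w_\epsilon+i\epsilon\Dd w_\epsilon$ one gets $\re\langle Tw,\Dd w_\epsilon\rangle=\re\langle Tw_\epsilon,\Dd w_\epsilon\rangle$ for every bounded self-adjoint $T$. The left-hand side is the same for $T=\one$ and $T=J$. Hence, by Lemma~\ref{lem-resolvent},
$$
\langle x_\epsilon,\Dd x_\epsilon\rangle-\rho\|y_\epsilon\|^2
\;\geq\;\langle w_\epsilon,\Dd w_\epsilon\rangle
\;=\;\tfrac12\langle w_\epsilon,\{\Dd,J\}w_\epsilon\rangle
\;\geq\;-\frac{c}{2g}\,\|w\|^2\;.
$$
Letting $\epsilon\to0$ and using \eqref{eq-delta},
$$
\kappa\,\langle x,\Dd x\rangle\;\geq\;2g\|y\|^2-\tfrac12\,\delta g\|w\|^2\;.
$$
On the other hand $Jx=w-Jy$, so that
$$
\langle x,Jx\rangle\;\geq\;\|x\|^2-\|x\|\,\|y\|\;\geq\;\tfrac12\|x\|^2-\tfrac12\|y\|^2\;.
$$
These two bounds combine to
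$$
0\;\geq\;\langle x,L_1x\rangle\;=\;\kappa\,\langle x,\Dd x\rangle+g\,\langle x,Jx\rangle\;\geq\;\tfrac12(1-\delta)\,g\,\|w\|^2\;,
$$
and thus $w=0$. For the second claim, replace $(\Dd,J)$ by $(-\Dd,-J)$. This turns $E$ into $\one-E$ and, because $L_1$ is invertible on $\Ran(P_\rho)$, it turns $Q_1$ into $\one-Q_1$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{th-main} for $\tau(P_\rho)<\infty$.
Both $Q$ and $Q_1$ arise from $\chi(\Dd\geq\rho)$ by adding a projection of finite trace. By \eqref{eq-count},
$$
\tau\big(\chi(0<\Dd<\rho)\big)+\ec(Q,E)\;=\;\ec\big(\chi(\Dd\geq\rho),E\big)\;=\;\tau\big(\chi(L_1>0)\big)+\ec(Q_1,E)\;.
$$
The last term vanishes by Proposition~\ref{prop-transversal}. The first term is $\frac12\tau(P_\rho)$, because $\Dd$ is invertible and conjugate to $-\Dd$ by a unitary in $\Nn$, namely by $\gamma$ or by the exchange of the two summands. Together with \eqref{eq-constancy},
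$$
\ec(Q,E)\;=\;\tfrac12\,\Sig(L_1)\;=\;\tfrac12\,\Sig(L_{\kappa,\rho})\;,
$$
and Lemma~\ref{lem-pairing} concludes the proof.
\hfill$\Box$

\section{Truncations of infinite trace}
\label{sec-Infinite}

The algebra in \cite{SS} may be non-unital, but the signature is defined there only for operators whose support has finite trace. If $\tau(P_\rho)=\infty$, let us measure it relative to $\Dd_\rho=\Dd P_\rho$:
\begin{equation}
\label{eq-relsig}
\tfrac12\,\Sig(L_{\kappa,\rho})\;:=\;\ec\big(\chi(\Dd_\rho>0),\chi(L_{\kappa,\rho}>0)\big)\;=\;\ec(Q,Q_0)\;.
\end{equation}
For $\tau(P_\rho)<\infty$ this is the usual half-signature, by \eqref{eq-count}. Propositions~\ref{prop-gap} and \ref{prop-transversal} and Lemma~\ref{lem-pairing} did not use finiteness. It remains to show that \eqref{eq-relsig} is defined and equal to $\ec(Q,E)$.

\begin{lemma}
\label{lem-angles}
For all $t\in[0,1]$, both $\|Q_t-Q\|_\ess$ and $\|Q_t-E\|_\ess$ are at most $2^{-1/2}$.
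\end{lemma}

\noindent{\bf Proof.}
Splitting off the scalar part of $a$ or $h$ writes $H$ as the sum of an operator that anticommutes with $\Dd$ and a self-adjoint $K$ with $KP_\rho\in\Kk$. From now on let us compute in $\Nn/\Kk$. There $H$ commutes with $P_\rho$ and anticommutes with $\Dd_\rho$ and $\sgn(\Dd)$, and so do its odd functions $J$ and $H_t$. Thus $L_t^2=\kappa^2\Dd_\rho^2+P_\rho H_t^2$ commutes with all of these operators. For $S_t=2Q_t-\one=|L_t|^{-1}L_t+(\one-P_\rho)\,\sgn(\Dd)$, with the inverse taken on $P_\rho$, one finds
$$
\{S_t,\sgn(\Dd)\}\;=\;2\kappa\,|L_t|^{-1}|\Dd_\rho|+2(\one-P_\rho)\;\geq\;0\;,\qquad
\{S_t,J\}\;=\;2\,|L_t|^{-1}|H_t|P_\rho\;\geq\;0\;.
$$
Expanding the squares as in \eqref{eq-half} gives $(Q_t-Q)^2\leq\frac12$ and $(Q_t-E)^2\leq\frac12$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{th-main} for $\tau(P_\rho)=\infty$.
By Proposition~\ref{prop-gap} the projections $Q_t$ are norm-continuous in $t$, so $Q_t=U_tQ_0U_t^*$ for a norm-continuous path of unitaries in $\Nn$. Hence $\ec(Q,Q_t)=\Ind(QU_tQ_0)$, which is defined by Lemma~\ref{lem-angles}, is independent of $t$. Next,
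$$
QE-QQ_1E\;=\;(Q-Q_1)(\one-Q_1)(E-Q_1)
$$
has essential norm at most $\frac12$, whereas $\sqrt2\,QE$ is unitary from $E$ to $Q$ modulo $\Kk$, by \eqref{eq-half}. As $\frac12<2^{-1/2}$, the segment from $QE$ to $QQ_1E$ consists of Fredholm operators in $Q\Nn E$. Now \eqref{eq-product} and Proposition~\ref{prop-transversal} yield
$$
\ec(Q,E)\;=\;\ec(Q,Q_1)+\ec(Q_1,E)\;=\;\ec(Q,Q_0)\;,
$$
and the theorem again follows from Lemma~\ref{lem-pairing}.
\hfill$\Box$

\end{document}
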